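\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\An}{\mathcal{A}}

\begin{document}

\title{\sc A criterion for the linearity of order-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the uniformly complete directed Archimedean partially ordered vector spaces on which every order-isomorphism is affine. They are the spaces in which no non-zero positive vector has a supremum with every positive vector. Neither extreme rays nor an order unit are needed, and the criterion applies, for instance, to all $C^*$-algebras and noncommutative $L^p$-spaces. For spaces that are not uniformly complete we give a sufficient condition, which contains the theorem of Lemmens, van Gaans and van Imhoff, and we prove that no first-order condition is both necessary and sufficient.
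\end{abstract}

\section{Introduction}
The order of a partially ordered vector space $(X,C)$ is defined in terms of its linear structure. It is an old question when, conversely, the order determines the linear structure, in the strong sense that every order-isomorphism is affine. Here an order-isomorphism is a bijection $f$ such that $x\leq y$ if and only if $f(x)\leq f(y)$.

The first answers, by Alexandrov and Ov\v{c}innikova \cite{AO} and Zeeman \cite{Z}, concerned the causal order of Minkowski space. The finite dimensional case is now fully understood through the work of Alexandrov \cite{A} and Artstein-Avidan and Slomka \cite{AAS}. In infinite dimensions Noll and Sch\"affer \cite{NS} proved linearity for cones that are the sum of their engaged extreme rays, an extreme ray being \emph{engaged} if it lies in the span of the other ones. Lemmens, van Gaans and van Imhoff \cite[Theorem 1.1]{LGI} showed that it is enough for $C$ to be the inf-sup hull of this sum. This covers Moln\'ar's theorem \cite{M} on self-adjoint operators. They asked for a characterisation of the directed Archimedean spaces in which every order-automorphism of the cone is linear.

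Results that do not rely on extreme rays are known in the presence of an order unit. The closest to ours is due to Walsh \cite{W}, who characterised, in terms of the geometry of the state space, when all order-isomorphisms between complete order unit spaces are affine. For operator algebras we mention the work of Mori \cite{Mo} on von Neumann algebras, of van Imhoff and Roelands \cite{IR} on JB-algebras, and of El Khatiri \cite{EK} on unital $C^*$-algebras. Positively homogeneous order-isomorphisms were treated by Sch\"affer \cite{S}, and Hatori and Oi \cite{HO} applied his theorem to principal ideals to cover non-unital $C^*$-algebras. This kind of localisation is not available for general order-isomorphisms, as they need not map principal ideals to principal ideals.

As in \cite{LGI}, our maps are defined on \emph{upper sets}, that is, sets $U$ with $U+C\subseteq U$. Let us call $e\in C\setminus\{0\}$ a \emph{lattice vector} if $\sup\{x,e\}$ exists in $X$ for every $x\in C$. Such a vector gives a nonlinear order-automorphism $x\mapsto x+\inf\{x,e\}$ of $C$. Our main result says that in uniformly complete spaces, which include all Banach spaces with a closed normal cone, there is no other obstruction.

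\begin{theorem}\label{thm:main}
For a uniformly complete directed Archimedean partially ordered vector space $(X,C)$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every order-isomorphism from an upper set in $X$ onto an upper set in an Archimedean partially ordered vector space is affine.
\item Every order-automorphism of $C$ is linear.
\item Every order-automorphism of $X$ is affine.
\item $C$ contains no lattice vector.
\end{enumerate}
\end{theorem}

The bulk of the proof does not use completeness. Let $X^\delta$ be the Dedekind completion of $X$, and let $\overline{X}$ be the set of relatively uniform limits in $X^\delta$ of sequences in $X$. We call $e\in X^\delta_+\setminus\{0\}$ an \emph{approximate lattice vector} if $x\vee e\in\overline{X}$ for all $x\in C$. We say that an extreme vector $r\in C$ \emph{splits} if there is a subspace $X'$ with $X=\R r\oplus X'$ and $C=\R_+r+(C\cap X')$.

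\begin{theorem}\label{thm:general}
Let $(X,C)$ and $(Y,K)$ be Archimedean, with $X$ directed, and let $f\colon U\to V$ be an order-isomorphism between upper sets $U\subseteq X$ and $V\subseteq Y$. If $f$ is not affine, then there is an approximate lattice vector in $X^\delta$ that is disjoint from every non-splitting extreme vector of $C$.
\end{theorem}

This contains \cite[Theorem 1.1]{LGI}, whose hypothesis implies that no non-zero element of $X^\delta$ is disjoint from all non-splitting extreme vectors; see Corollary \ref{cor:rays}.

The proof has two main steps. In Section 3 we extend an order-isomorphism between cones to the Dedekind completions, where it acts locally on a function representation. In Section 4 we smooth and differentiate the map and its inverse. Where the map is nonlinear, this yields functions that multiply products of elements of $X$ back into $\overline{X}$. Section 5 contains applications.

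One would like to drop completeness from Theorem \ref{thm:main}. We show in Section 6 that (i) and (ii) remain equivalent. However, (iv) is then no longer equivalent to them, and it cannot be replaced by any condition of the same kind. Note that (iv) is a \emph{first-order sentence}: it is built from linear inequalities by finitely many logical connectives and quantifiers over vectors.

\begin{theorem}\label{thm:nogo}
Let $\PP$ and $\An$ be the spaces of polynomials and of real analytic functions on $[0,1]$, ordered pointwise. Then $\PP$ has properties (i)--(iii) of Theorem \ref{thm:main} and $\An$ has none of them. Nevertheless, $\PP$ and $\An$ satisfy the same first-order sentences.
\end{theorem}

Thus the problem of \cite{LGI} is solved for uniformly complete spaces, and it has no first-order solution in general. We do not exclude that the incomplete case has a characterisation of a different nature.

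\section{Preliminaries}
All vector spaces are real. A \emph{cone} $C\subseteq X$ is a convex set with $\lambda C\subseteq C$ for $\lambda\geq0$ and $C\cap-C=\{0\}$, and $x\leq y$ means $y-x\in C$. The space $(X,C)$ is \emph{directed} if $X=C-C$, and \emph{Archimedean} if $x\leq0$ whenever $\{nx\colon n\geq1\}$ is bounded above. A vector $r\in C\setminus\{0\}$ is \emph{extreme} if $0\leq x\leq r$ implies $x\in\R r$. A map on a subset of $X$ is called affine or linear if it is the restriction of such a map. An additive map between Archimedean cones is monotone, and hence linear.

From now on $(X,C)$ is directed and Archimedean. For $u\in C$ let $X_u$ be the space of $x\in X$ with $-\lambda u\leq x\leq\lambda u$ for some $\lambda\geq0$, and let $\|x\|_u$ be the least such $\lambda$. The space $X$ is \emph{uniformly complete} if every $(X_u,\|\cdot\|_u)$ is complete. This is the case if $C$ is a closed normal cone in a Banach space: a $\|\cdot\|_u$-Cauchy sequence then converges in norm, and inequalities pass to the limit.

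The \emph{Dedekind completion} $X^\delta$ is the Dedekind complete vector lattice, unique up to isomorphism, that contains $X$ as an ordered subspace and satisfies
\begin{equation}\label{eq:dense}
y=\inf\{x\in X\colon x\geq y\}=\sup\{x\in X\colon x\leq y\}\qquad(y\in X^\delta),
\end{equation}
see \cite[Section 2.1]{KG}. The symbols $\vee$, $\wedge$, $x^+$ and $|x|$ refer to $X^\delta$. By \eqref{eq:dense}, suprema and infima that exist in $X$ are the same in $X^\delta$. In particular, $e\in C\setminus\{0\}$ is a lattice vector if and only if $x\vee e\in X$ for all $x\in C$. By definition, $y\in X^\delta$ belongs to the subspace $\overline{X}$ if there is a $w\in C$ such that for each $\epsilon>0$ some $x\in X$ satisfies $|y-x|\leq\epsilon w$. If $X$ is uniformly complete, then $\overline{X}=X$.

We use the Maeda--Ogasawara theorem \cite[Chapter 7]{LZ} in the following form. Let $\Omega$ be the Stone space of the Boolean algebra of bands of $X^\delta$; it is compact and extremally disconnected. Then $X^\delta$ can be represented as an order dense ideal in the space $C_\infty(\Omega)$ of continuous functions $\Omega\to[-\infty,\infty]$ that are finite on a dense set, in such a way that the projection onto the band corresponding to a clopen set $O$ is multiplication by $\one_O$. Algebraic operations in $C_\infty(\Omega)$ are performed pointwise on a dense open set and extended by continuity.

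For $u\in X^\delta$ we write $\Omega_u$ for the closure of $\{u\neq0\}$, which is clopen. If $u\in C\setminus\{0\}$, then $x/u\in C_\infty(\Omega_u)$ is defined for all $x\in X^\delta$, and $x\mapsto x/u$ is an isometric lattice isomorphism of $(X^\delta)_u$ onto $C(\Omega_u)$. Note that $(x/u)(\omega)<t$ implies $x\leq tu$ on a clopen neighbourhood of $\omega$.

\begin{lemma}\label{lem:split}
Let $r\in C$ be an extreme vector.
\begin{enumerate}[(i)]
\item If $r$ splits, then $r$ is a lattice vector and its ray is not engaged.
\item If $r$ does not split, then for some $x\in C$ the function $x/r$ takes two distinct finite values on $\Omega_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x=\lambda r+x'\in C$ with $x'\in X'$, then $\sup\{x,r\}=\max\{\lambda,1\}r+x'$. If $x$ is extreme, then $\lambda=0$ or $x'=0$, so all other extreme rays lie in $X'$.

(ii) Otherwise $x/r$ is a real constant $\phi(x)$ for each $x\in X$. The functional $\phi$ is linear and positive, $\phi(r)=1$, and $x-\phi(x)r=\one_{\Omega\setminus\Omega_r}x\geq0$ for $x\in C$. So $r$ splits, with $X'=\ker\phi$.
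\end{proof}

The next observation, taken from the proof of \cite[Theorem 1.1]{LGI}, allows us to work on cones.

\begin{lemma}\label{lem:cones}
Let $f\colon U\to V$ be as in Theorem \ref{thm:general}. If $f$ is not affine, then there is a nonlinear order-isomorphism from $C$ onto the cone $K$ of the directed Archimedean space $K-K$.
\end{lemma}
\begin{proof}
For $a\in U$ the map $x\mapsto f(a+x)-f(a)$ is an order-isomorphism of $C$ onto $K$. If all these maps are linear, then $f$ agrees on each $a+C$ with an affine map $F_a\colon X\to Y$. Given $a,b\in U$, choose $c\geq a,b$. Then $F_a=F_b$ on $c+C$, and hence on $X$. So $f$ is affine.
\end{proof}

\section{Locality of order-isomorphisms}
In this section and the next, $(X,C)$ and $(Y,K)$ are directed and Archimedean, and $f\colon C\to K$ is an order-isomorphism. Note that $f(0)=0$.

An order-isomorphism between whole spaces extends to their Dedekind completions by the cut construction, a fact that is exploited in \cite{EK}. For cones more care is needed, since an element of $X^\delta_+$ need not be a supremum of elements of $C$, and an infimum in $C$ need not be an infimum in $X^\delta$. We therefore describe infima in $X^\delta$ using upper bounds only.

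\begin{lemma}\label{lem:inf}
Let $D\subseteq C$ be non-empty and $z\in C$. Then $\inf D\leq z$ in $X^\delta$ if and only if for all $p,w\in C$ with $w\geq z$,
\begin{equation}\label{eq:inf}
p\leq w\vee x\text{ for all }x\in D\quad\Longrightarrow\quad p\leq w.
\end{equation}
\end{lemma}
\begin{proof}
If $\inf D\leq z\leq w$, then $\inf_{x\in D}(w\vee x)=w\vee\inf D=w$, which gives \eqref{eq:inf}.

Conversely, suppose that $d=(\inf D-z)^+\neq0$. Take $c\in C$ with $c\geq d$, and $t>0$ so small that $(d-tc)^+\neq0$. Let $O$ be the closure of the set where $(d-tc)^+>0$, and put $p=z+tc$. Then $p\leq\inf D$ on $O$, and $\one_Oc\neq0$. The element $w_0=p-t\one_Oc$ satisfies $w_0\geq z$ and $w_0\not\geq p$. By \eqref{eq:dense} there is a $w\in X$ with $w\geq w_0$ and $w\not\geq p$. For $x\in D$ we have $p\leq x$ on $O$, and $p=w_0\leq w$ outside $O$. Hence $p\leq w\vee x$, and \eqref{eq:inf} fails.
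\end{proof}

\begin{proposition}\label{prop:extend}
The map $f$ extends to an order-isomorphism of $X^\delta_+$ onto $Y^\delta_+$.
\end{proposition}
\begin{proof}
By \eqref{eq:dense}, the inequality $p\leq w\vee x$ says that every upper bound of $\{w,x\}$ in $C$ dominates $p$. So the condition in Lemma \ref{lem:inf} only involves the ordered set $C$, and we obtain
\[
\inf D\leq z\iff\inf f(D)\leq f(z).
\]
For $y\in X^\delta_+$ put $D_y=\{x\in C\colon x\geq y\}$ and $\hat f(y)=\inf f(D_y)$. Then $\hat f$ is order preserving and extends $f$. The equivalence above shows that $\{k\in K\colon k\geq\hat f(y)\}=f(D_y)$. Consequently the same construction applied to $f^{-1}$ gives the inverse of $\hat f$.
\end{proof}

We denote the extension by $f$ as well. It preserves disjointness in both directions. The positive part of a band $B$ consists of the positive elements disjoint from all positive elements of $B^d$. Hence $f$ maps positive parts of bands onto positive parts of bands, and it induces an isomorphism of the Boolean algebras of bands. We use this isomorphism to represent $X^\delta$ and $Y^\delta$ on the same space $\Omega$. As the component of $x\geq0$ in $B$ is the largest element of $B_+$ below $x$, we have $f(\one_Ox)=\one_Of(x)$ for every clopen set $O$. It follows that
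\begin{equation}\label{eq:local}
x\leq y\text{ on }O\iff f(x)\leq f(y)\text{ on }O\qquad(x,y\in C,\ O\text{ clopen}),
\end{equation}
and that $\Omega_{f(u)}=\Omega_u$ for $u\in C$.

For $u\in C\setminus\{0\}$ and $\omega\in\Omega_u$ define the increasing function
\[
g^u_\omega\colon[0,\infty)\to[0,\infty],\qquad g^u_\omega(t)=\frac{f(tu)}{f(u)}(\omega).
\]
It satisfies $g^u_\omega(0)=0$ and $g^u_\omega(1)=1$, but it may have jumps and intervals of constancy. The following lemma says that $f$ is essentially a superposition operator. For lattices of continuous functions representations of this type are well known, see \cite{CS,LT}.

\begin{lemma}\label{lem:diag}
Let $x\in C$, $\tau=(x/u)(\omega)$ and $\sigma=(f(x)/f(u))(\omega)$. Then $g^u_\omega(t)\leq\sigma$ for $0\leq t<\tau$, and $\sigma\leq g^u_\omega(t)$ for $t>\tau$. In particular, $\sigma=g^u_\omega(\tau)$ if $\tau$ is finite and $g^u_\omega$ is continuous at $\tau$.
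\end{lemma}
\begin{proof}
If $t<\tau$, then $tu\leq x$ on a clopen neighbourhood of $\omega$, and \eqref{eq:local} gives $f(tu)\leq f(x)$ there. The case $t>\tau$ is the same.
\end{proof}

Let $N_f$ be the closure of the union of the sets $\Omega_{f(tx)-tf(x)}$, where $x\in C$ and $t>0$. This clopen set carries all the nonlinearity of $f$.

\begin{lemma}\label{lem:hom}
For $x,u\in C$ with $u\neq0$ we have $f(x)/f(u)=x/u$ on $\Omega_u\setminus N_f$. The map $\one_{\Omega\setminus N_f}f$ is linear on $C$, and $f$ is linear if and only if $N_f$ is empty.
\end{lemma}
\begin{proof}
If $\omega\in\Omega_u\setminus N_f$, then $g^u_\omega(t)=t$ for all $t$, so the first claim follows from Lemma \ref{lem:diag} and continuity. Taking $u=x+y$ we find $f(x)+f(y)=f(x+y)$ on $\Omega_u\setminus N_f$, while both sides vanish outside $\Omega_u$.
\end{proof}

\section{Linearity of order-isomorphisms}
Fix $w\in C\setminus\{0\}$. Let $A_w$ and $B_w$ be the norm closures in $C(\Omega_w)$ of
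\[
\{x/w\colon x\in X_w\}\qquad\text{and}\qquad\{y/f(w)\colon y\in Y_{f(w)}\},
\]
respectively. Both contain the constants, and $wA_w\subseteq\overline{X}$. Let $h^w_\omega(s)=(f^{-1}(sf(w))/w)(\omega)$ be the analogue of $g^w_\omega$ for $f^{-1}$. Write $\mathcal{D}$ for the space of smooth functions on $\R$ with compact support in $(0,1)$, and for $\psi\in\mathcal{D}$ put
\[
m_\psi(\omega)=\int_0^1g^w_\omega(t)\psi(t)\,dt,\qquad n_\psi(\omega)=\int_0^1h^w_\omega(s)\psi(s)\,ds .
\]
The idea of smoothing a nonlinear function and differentiating twice in order to produce products comes from the theory of operating functions, see de Leeuw and Katznelson \cite{dLK}. In our setting monotonicity takes the place of continuity.

\begin{lemma}\label{lem:mult}
Let $\psi,\chi\in\mathcal{D}$. Then $m_{\psi''}\xi\eta\in B_w$ for all $\xi,\eta\in A_w$, and $n_{\chi'}B_w\subseteq A_w$.
\end{lemma}
\begin{proof}
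Let $x\in X_w$ and $\xi=x/w$. Choose $\delta>0$ such that $\psi$ is supported in $[\delta,1-\delta]$, and let $|\epsilon|\,\|x\|_w<\delta$. For $t\in[\delta,1-\delta]$ we have $0\leq tw+\epsilon x\leq w$, so that
\[
F_\epsilon(t)=f(tw+\epsilon x)/f(w)\in B_w .
\]
For each $\omega$ the function $t\mapsto F_\epsilon(t)(\omega)$ is increasing with values in $[0,1]$. The total variation of $t\mapsto F_\epsilon(t)(\omega)\psi(t)$ is thus bounded independently of $\omega$, and its Riemann sums converge uniformly in $\omega$. Therefore the function
\[
\Phi_\epsilon(\omega)=\int_\delta^{1-\delta}F_\epsilon(t)(\omega)\psi(t)\,dt
\]
belongs to $B_w$. By Lemma \ref{lem:diag}, for each $\omega$ we have $F_\epsilon(t)(\omega)=g^w_\omega(t+\epsilon\xi(\omega))$ for all but countably many $t$. Hence
\[
\Phi_\epsilon(\omega)=\int_0^1g^w_\omega(t)\,\psi(t-\epsilon\xi(\omega))\,dt .
\]
Taylor's formula for $\psi$ gives $\Phi_\epsilon=m_\psi-\epsilon\xi m_{\psi'}+\frac12\epsilon^2\xi^2m_{\psi''}+O(|\epsilon|^3)$, uniformly on $\Omega_w$. So
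\[
\xi m_{\psi'}=\lim_{\epsilon\to0}\epsilon^{-1}(\Phi_0-\Phi_\epsilon)\qquad\text{and}\qquad\xi^2m_{\psi''}=\lim_{\epsilon\to0}\epsilon^{-2}(\Phi_\epsilon+\Phi_{-\epsilon}-2\Phi_0)
\]
belong to $B_w$. By continuity this holds for all $\xi\in A_w$. Polarising the second identity gives the first claim. The first identity, applied to $f^{-1}$, gives the second claim.
\end{proof}

Let $R_w$ be the closed subalgebra of $C(\Omega_w)$ generated by $A_w$. It contains the constants and is a sublattice. The set
\[
I_w=\{z\in R_w\colon zR_w\subseteq A_w\}
\]
is a closed ideal of $R_w$ contained in $A_w$. Let $S_w\subseteq\Omega_w$ be the set of common zeros of $I_w$. Now $R_w$ is the algebra of continuous functions on a compact quotient of $\Omega_w$, and closed ideals in such an algebra are determined by their zero sets. Thus
\begin{equation}\label{eq:ideal}
\rho\in R_w\text{ and }\rho=0\text{ on }S_w\quad\Longrightarrow\quad\rho\in A_w .
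\end{equation}

\begin{lemma}\label{lem:S}
\begin{enumerate}[(i)]
\item If $w'\in C$ and $X_{w'}=X_w$, then $S_{w'}=S_w$.
\item If $\omega\in S_w$, then either $g^w_\omega$ is affine on $(0,1)$, or there is a $c\in[0,1]$ such that $g^w_\omega=0$ on $(0,c)$ and $g^w_\omega=1$ on $(c,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\theta=w'/w\in A_w$ is bounded away from zero, so it is invertible in $R_w$. As $A_{w'}=\theta^{-1}A_w$, we get $R_{w'}\subseteq R_w$, and equality holds by symmetry. Since $\theta R_w=R_w$, it follows that $I_{w'}=I_w$.

(ii) Let $\psi,\chi\in\mathcal{D}$ and $z=m_{\psi''}n_{\chi'}$. We claim that $z\in I_w$. By Lemma \ref{lem:mult} we have $z\xi\eta\in A_w$ for all $\xi,\eta\in A_w$. In particular $z\in A_w$ and $zA_w\subseteq A_w$. By induction $z^k\xi_0\cdots\xi_k\in A_w$ for $k\geq1$ and $\xi_0,\ldots,\xi_k\in A_w$, and hence $p(z)z^k\xi_0\cdots\xi_k\in A_w$ for every polynomial $p$. By the Stone--Weierstrass theorem, $t\mapsto t$ is a uniform limit on $[-\|z\|,\|z\|]$ of polynomials divisible by $t^k$. So $z\xi_0\cdots\xi_k\in A_w$, which proves the claim.

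If $\omega\in S_w$, it follows that $m_{\psi''}(\omega)=0$ for all $\psi\in\mathcal{D}$, or $n_{\chi'}(\omega)=0$ for all $\chi\in\mathcal{D}$. In the first case $g^w_\omega$ agrees almost everywhere on $(0,1)$ with an affine function, and hence everywhere, as it is monotone. In the second case $h^w_\omega$ is likewise equal to a constant $c$ on $(0,1)$. Lemma \ref{lem:diag} with $x=f^{-1}(sf(w))$ then gives $g^w_\omega(t)\leq s$ for $t<c$, and $g^w_\omega(t)\geq s$ for $t>c$. This holds for all $s\in(0,1)$, which proves (ii).
\end{proof}

If $X$ has no order unit, we need to control the sets $S_w$ for all large $w$ at once. Lemma \ref{lem:S}(i) makes this possible, as it lets us replace $w$ by a vector that is close to a fixed one near a given point.

\begin{theorem}\label{thm:key}
For each non-empty clopen set $O\subseteq N_f$ there is an $e\in\overline{X}$ with $e>0$ and $\Omega_e\subseteq O$ such that $x^+\wedge e\in\overline{X}$ for all $x\in X$.
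\end{theorem}
\begin{proof}
We first find $u\in C$ and a non-empty clopen set $O'\subseteq O\cap\Omega_u$ such that for all $\omega\in O'$,
\begin{equation}\label{eq:bent}
g^u_\omega\text{ is not affine on }(0,\tfrac12)\text{ and takes at least four values there.}
\end{equation}
There are $v\in C$ and $t_0>0$ with $\one_Of(t_0v)\neq t_0\one_Of(v)$. Put $u=3(1+t_0)v$. Suppose that $g^u_\omega$ is affine on $(0,\frac12)$ for all $\omega\in O\cap\Omega_u$. Then there are $p,q\in Y^\delta$, with $q\geq0$, such that $\one_Of(tu)=p+tq$ for $0<t<\frac12$. Proposition \ref{prop:extend} gives $\inf_{t>0}f(tu)=0$ in $Y^\delta$, so $p=0$. This contradicts the choice of $v$ and $t_0$.

Thus the set of $\omega\in O\cap\Omega_u$ for which $g^u_\omega$ is not affine on $(0,\frac12)$ is non-empty. It is open, because $\omega\mapsto g^u_\omega(t)$ is continuous for each $t$. Moreover, for $0<s<t<1$ the open set $\{\omega\colon g^u_\omega(s)<g^u_\omega(t)\}$ is dense in $\Omega_u$ by \eqref{eq:local}. Intersecting with three such sets, we find $O'$.

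Next we show that for every $w\in C$ with $w\geq u$,
\begin{equation}\label{eq:uniform}
u/w=0\text{ on }S_w\cap O'.
\end{equation}
Suppose that $\omega\in S_w\cap O'$ and $(u/w)(\omega)>0$. Then $(w/u)(\omega)$ is finite, so we can choose $\epsilon>0$ such that $w'=\frac12u+\epsilon w$ satisfies $\kappa=(w'/u)(\omega)\in(\frac12,1)$. As $X_{w'}=X_w$, we have $\omega\in S_{w'}$. Put $\beta=(f(w')/f(u))(\omega)$. Lemma \ref{lem:diag} and \eqref{eq:bent} show that $0<g^u_\omega(\frac12)\leq\beta\leq1$. By Lemma \ref{lem:diag} again,
\[
\beta\,g^{w'}_\omega(t)=\frac{f(tw')}{f(u)}(\omega)=g^u_\omega(\kappa t)
\]
for all but countably many $t\in(0,1)$. Since $g^u_\omega$ is monotone, Lemma \ref{lem:S}(ii) now implies that on $(0,\kappa)$ it is affine or takes at most three values. This contradicts \eqref{eq:bent}, and \eqref{eq:uniform} follows.

Finally, $\one_{O'}u>0$, so by \eqref{eq:dense} there is an $x_0\in X$ with $x_0\leq\one_{O'}u$ and $x_0\not\leq0$. Put $e=x_0^+$, so that $0<e\leq\one_{O'}u$. Given $x\in X$, choose $w\in C$ above $u$, $\pm x$ and $\pm x_0$. The function $\rho=(x^+\wedge e)/w$ lies in the lattice $R_w$ and satisfies $0\leq\rho\leq\one_{O'}u/w$. By \eqref{eq:uniform} it vanishes on $S_w$, so $\rho\in A_w$ by \eqref{eq:ideal}. Hence $x^+\wedge e\in\overline{X}$. Taking $x=x_0$ gives $e\in\overline{X}$.
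\end{proof}

We now turn to extreme vectors. The only fact we need about them is due to Noll and Sch\"affer \cite{NS}, see \cite[Corollary 3.2]{LGI}: if $r$ is extreme and $a\in C$, then $f(a+\R_+r)=f(a)+\R_+s$ for some extreme vector $s\in K$.

\begin{proposition}\label{prop:extreme}
If $r\in C$ is a non-splitting extreme vector, then $\Omega_r\cap N_f=\emptyset$.
\end{proposition}
\begin{proof}
For each $a\in C$ there is an increasing bijection $\gamma_a$ of $[0,\infty)$ such that
\begin{equation}\label{eq:ray}
f(a+\lambda r)-f(a)=\gamma_a(\lambda)\,(f(a+r)-f(a))\qquad(\lambda\geq0).
\end{equation}
Write $\gamma=\gamma_0$. Then $g^r_\omega=\gamma$ for all $\omega\in\Omega_r$. As $\gamma$ is continuous, Lemma \ref{lem:diag} shows for $y\in C$ that
\begin{equation}\label{eq:gamma}
f(y)/f(r)=\gamma\circ(y/r)\quad\text{at all points of $\Omega_r$ where $y/r$ is finite.}
\end{equation}
It therefore suffices to prove that $\gamma$ is the identity.

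By Lemma \ref{lem:split} there are $x\in C$ and $\omega_1,\omega_2\in\Omega_r$ at which $x/r$ takes finite values $\alpha_1>\alpha_2\geq0$. For $\alpha\geq0$ put
\[
\Gamma_\alpha(\lambda)=\frac{\gamma(\alpha+\lambda)-\gamma(\alpha)}{\gamma(\alpha+1)-\gamma(\alpha)} .
\]
Take $a=\epsilon x+cr$ with $\epsilon,c\geq0$ in \eqref{eq:ray}, divide by $f(r)$, and evaluate at $\omega_1$ and $\omega_2$. This gives $\Gamma_{\epsilon\alpha_1+c}=\gamma_a=\Gamma_{\epsilon\alpha_2+c}$. Given $\alpha>0$ and $0\leq\delta\leq\alpha(\alpha_1-\alpha_2)/\alpha_1$, the choice $\epsilon=\delta/(\alpha_1-\alpha_2)$, $c=\alpha-\epsilon\alpha_2$ yields $\Gamma_{\alpha+\delta}=\Gamma_\alpha$. So $\Gamma_\alpha$ does not depend on $\alpha>0$, and by continuity it equals $\Gamma_0=\gamma$. That is,
\[
\gamma(\alpha+\lambda)=\gamma(\alpha)+k(\alpha)\gamma(\lambda),\qquad\text{where }k(\alpha)=\gamma(\alpha+1)-\gamma(\alpha)>0.
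\]
The left side is symmetric in $\alpha$ and $\lambda$. Interchanging them and putting $\lambda=1$, we find $k(\alpha)=1+(k(1)-1)\gamma(\alpha)$. Since $k>0$ and $\gamma$ is unbounded, we must have $k(1)\geq1$. So $k\geq1$, and $\gamma$ is superadditive.

The vector $f(r)$ is extreme, and by \eqref{eq:gamma} the function $f(x)/f(r)$ takes distinct finite values at $\omega_1$ and $\omega_2$. The same argument thus applies to $f^{-1}$ and shows that $\gamma^{-1}$ is superadditive, which means that $\gamma$ is subadditive. Hence $\gamma$ is additive and increasing with $\gamma(1)=1$, so it is the identity.
\end{proof}

The two main theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemmas \ref{lem:cones} and \ref{lem:hom} we may assume that $f\colon C\to K$ and $N_f\neq\emptyset$. Let $e$ be given by Theorem \ref{thm:key} for $O=N_f$. For $x\in C$ we have $x\vee e=x+e-x\wedge e\in\overline{X}$, so $e$ is an approximate lattice vector. By Proposition \ref{prop:extreme} it is disjoint from every non-splitting extreme vector.
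\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii) and (iii). For $e\in C\setminus\{0\}$ define
\[
T_e(x)=x+x^+\wedge e\qquad(x\in X^\delta).
\]
A pointwise computation shows that $T_e$ is an order-automorphism of $X^\delta$ with inverse $y\mapsto y-(y/2)^+\wedge e$. It is not affine on $C$, as it sends $0,e,2e$ to $0,2e,3e$. If $e$ is a lattice vector, then $x\wedge e\in X$ for all $x\in C$, so $T_e$ and its inverse map $C$ into $C$. Hence (ii) implies (iv), even without completeness.

Suppose that (i) fails. Since $\overline{X}=X$, Lemmas \ref{lem:cones} and \ref{lem:hom} and Theorem \ref{thm:key} give an $e\in C\setminus\{0\}$ with $x^+\wedge e\in X$ for all $x\in X$. Then $e$ is a lattice vector and $T_e$ maps $X$ onto $X$, so (iii) and (iv) both fail.
\end{proof}

\begin{remark}
The proof also locates the nonlinearity when $X$ is uniformly complete. Let $L$ be the closure of the union of the sets $\Omega_e$, where $e$ runs over the lattice vectors. By Theorem \ref{thm:key} we have $N_f\subseteq L$, so $\one_{\Omega\setminus L}f$ is linear for every order-isomorphism $f\colon C\to K$. The maps $T_e$ show that $L$ is the smallest clopen set with this property.
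\end{remark}

If there are enough extreme vectors, the criterion holds without completeness.

\begin{corollary}\label{cor:rays}
Let $(X,C)$ be directed and Archimedean, and suppose that no non-zero element of $X^\delta$ is disjoint from all extreme vectors of $C$. Then (i), (ii) and (iv) of Theorem \ref{thm:main} are equivalent, and they hold if and only if no extreme vector splits. In particular, they hold if $C$ is the inf-sup hull of the sum of its engaged extreme rays.
\end{corollary}
\begin{proof}
We have seen that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iv). By Lemma \ref{lem:split}, (iv) implies that no extreme vector splits, and this implies (i) by Theorem \ref{thm:general}.

The hypothesis of the last statement means that each element of $C$ is an infimum of suprema of sums of engaged extreme vectors. The band generated by these vectors then contains $C$, so it equals $X^\delta$. They do not split, by Lemma \ref{lem:split}, so Theorem \ref{thm:general} gives (i).
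\end{proof}

\section{Operator algebras and norm cones}
We illustrate how condition (iv) is checked in practice. Let $A$ be a $C^*$-algebra, not necessarily unital. For a von Neumann algebra $M$ and $1\leq p<\infty$, let $L^p(M)$ be the Haagerup $L^p$-space \cite{T}; recall that $L^1(M)$ is the predual of $M$. The self-adjoint parts $A_\sa$ and $L^p(M)_\sa$ are Banach spaces with closed normal generating cones, so Theorem \ref{thm:main} applies to them.

\begin{theorem}\label{thm:op}
\begin{enumerate}[(a)]
\item The space $A_\sa$ has the properties in Theorem \ref{thm:main} if and only if $A$ has no non-zero commutative closed two-sided ideal.
\item The space $L^p(M)_\sa$ has these properties if and only if $M$ has no non-zero commutative direct summand.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be either space, let $e$ be a lattice vector, and let $x\in C$. Then $a=x\vee e-e$ and $b=x\vee e-x$ lie in $C$, with $x-e=a-b$ and $a\wedge b=0$. For $c$ in the unit ball of $A$, respectively $M$, put $d=a^{1/2}cb^{1/2}+b^{1/2}c^*a^{1/2}\in X$. Expanding $y^*y\geq0$ for $y=\lambda a^{1/2}\pm\lambda^{-1}cb^{1/2}$ gives
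\[
\pm d\leq\lambda^2a+\lambda^{-2}b\qquad(\lambda>0).
\]
As $a$ and $b$ are disjoint in $X^\delta$, this forces $d=0$. Using $ic$ as well as $c$, we obtain
\begin{equation}\label{eq:orth}
a^{1/2}cb^{1/2}=0\quad\text{for all }c.
\end{equation}

(a) Let $\pi$ be an irreducible representation of $A$ with $\pi(e)\neq0$. By \eqref{eq:orth} we have $\pi(a)=0$ or $\pi(b)=0$. So $\pi(e)$ is comparable with every positive element of $\pi(A)$. If $y$ is such an element and $y\neq0$, then the closed sets $\{t>0\colon ty\leq\pi(e)\}$ and $\{t>0\colon ty\geq\pi(e)\}$ are proper subsets of $(0,\infty)$ that cover it, so they meet. Thus $\pi(A)=\mathbb{C}\pi(e)$. Every irreducible representation of $A$ therefore annihilates $e$ or is one-dimensional, and the closed ideal generated by $e$ is commutative.

Conversely, let $e\neq0$ be a positive element of a commutative closed ideal. Each irreducible representation $\pi$ of $A$ annihilates the ideal or is one-dimensional. For $x\in A_+$ let $s=e+(x-e)_+$, where the positive part is taken in the functional calculus. Then $\pi(x)$ and $\pi(e)$ are comparable and $\pi(s)$ is the larger one. As the irreducible representations determine the order, $s=\sup\{x,e\}$.

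(b) By \eqref{eq:orth} the support projections of $a$ and $b$ have orthogonal central supports. So for each $x\in C$ there is a central projection $z\in M$ with
\begin{equation}\label{eq:central}
z(x-e)\geq0\geq(1-z)(x-e).
\end{equation}
Let $q\in M$ be the support of $e$. For a projection $q'\leq q$ take $x=2e^{1/2}q'e^{1/2}$. Then \eqref{eq:central} gives $z(2q'-q)\geq0\geq(1-z)(2q'-q)$, whence $q'=zq$. So $qMq$ is commutative.

Next let $v\in qM(1-q)$ and take $x=(1+v^*)e(1+v)$. Then $q(x-e)q=0$. A positive operator $y$ with $qyq=0$ satisfies $qy=0$, so \eqref{eq:central} yields $0=q(x-e)=ev$, and hence $v=0$. Thus $q$ is central and $qM$ is a commutative direct summand.

Conversely, if $qM$ is a non-zero commutative direct summand, then the vector lattice $L^p(qM)_\sa$ is an order direct summand of $L^p(M)_\sa$. Its non-zero positive elements are lattice vectors.
\end{proof}

For unital algebras part (a) is to be compared with \cite{EK,W}. Mori \cite[Problem 5.4]{Mo} asked about order-isomorphisms between preduals and, more generally, between noncommutative $L^p$-spaces. Part (b) determines when all those defined on upper sets are affine.

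Our second application confirms the expectation, expressed in \cite[Section 3]{LGI}, that all order-automorphisms of the norm cone in $C([0,1])\oplus\R$ are linear. As this is a complete order unit space, it also falls within the scope of \cite{W}.

\begin{proposition}
Let $E$ be a Banach space with $\dim E\geq2$. Then $X=E\oplus\R$ with the cone $C=\{(x,\alpha)\colon\|x\|\leq\alpha\}$ has the properties in Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
The cone is closed, normal and generating. Via $(x,\alpha)(\phi)=\alpha+\phi(x)$ we identify $X$ with the space of weak$^*$ continuous affine functions on the dual unit ball. A continuous function agrees with its upper envelope at every extreme point \cite[Proposition I.4.1]{Al}. So if two elements of $X$ have a supremum, it equals their pointwise maximum at the extreme points.

Suppose that $e=(y,\beta)$ is a lattice vector, so $\beta>0$. Let $\|z\|\leq\beta$ and $x=(z,\beta)$. Then $(z',\beta')=2\sup\{x,e\}-x-e$ takes the value $|\phi(z-y)|$ at each extreme point $\phi$. Averaging over $\phi$ and $-\phi$ gives $|\phi(z-y)|=\beta'$. Hence for any two extreme points $\phi$ and $\phi'$ the product $(\phi-\phi')(\phi+\phi')$ vanishes on a ball in $E$, so $\phi'=\pm\phi$. By the Krein--Milman theorem $\dim E=1$, which is a contradiction.
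\end{proof}

\section{Order-isomorphisms on incomplete spaces}
In this section $(X,C)$ is again an arbitrary directed Archimedean space. We call an order-automorphism of $C$ \emph{local} if it satisfies \eqref{eq:local} with one and the same representation of $X^\delta$ on both sides. We first show that these maps decide the problem for all domains and all target spaces.

\begin{proposition}\label{prop:self}
If every local order-automorphism of $C$ is linear, then $X$ has property (i) of Theorem \ref{thm:main}. In particular, (i) and (ii) are equivalent for all directed Archimedean spaces.
\end{proposition}
\begin{proof}
Any two linear local order-automorphisms $S$ and $T$ commute. Indeed, for $u\in C\setminus\{0\}$ Lemma \ref{lem:hom} gives $TSu=(Su)(Tu)/u=STu$ on $\Omega_u$, and both $TSu$ and $STu$ vanish elsewhere.

By Lemma \ref{lem:cones} it suffices to consider an order-isomorphism $f\colon C\to K$. For $a\in C$ and $t>0$ the maps
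\[
L_ax=f^{-1}(f(a+x)-f(a)),\qquad M_tx=f^{-1}(tf(x))
\]
are local order-automorphisms of $C$. So they are linear and commute, and
\[
f(M_ta+M_tx)=tf(a+x)=tf(a)+tf(L_ax)=tf(a)+f(L_aM_tx).
\]
As $M_t$ is onto, we get $f(M_ta+x)=tf(a)+f(L_ax)$ for all $x\in C$. By Proposition \ref{prop:extend} we have $\inf_{t>0}M_ta=0$ in $X^\delta$, and taking infima over $t$ gives $f(x)=f(L_ax)=f(a+x)-f(a)$. Thus $f$ is additive, and hence linear.
\end{proof}

We now consider subspaces $X$ with $\PP\subseteq X\subseteq C([0,1])$. Every continuous function is a uniform limit of polynomials above it, so all these spaces have the same Dedekind completion, and $\overline{X}=C([0,1])$. In particular, they all have approximate lattice vectors.

The space $\An$ has no lattice vector. Indeed, if $e\in\An_+$ and $e(t_0)>0$ with $0<t_0<1$, then the pointwise maximum of $e(t)$ and $te(t)/t_0$ is not analytic. Yet $x\mapsto x+x^3$ is a non-affine order-automorphism of $\An$ and of $\An_+$, since $\lambda\mapsto\lambda+\lambda^3$ has an analytic inverse on $\R$. So Theorem \ref{thm:main} is false without completeness.

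\begin{remark}
A single extreme ray can restore linearity. Let $X=\An\oplus\R r$, where $r(t)=\exp(-1/t)$ and $r(0)=0$. Then $r$ is extreme, because an analytic function dominated in modulus by a multiple of $r$ is zero. It does not split, since $\max\{r,r(\frac12)\}\notin X$, and no non-zero element of $X^\delta$ is disjoint from it. By Theorem \ref{thm:general}, $X$ has property (i), although its hyperplane $\An$ does not.
\end{remark}

The next result shows that the sufficient condition provided by Theorem \ref{thm:general} is not necessary in general, as $\PP$ has no extreme vectors.

\begin{proposition}\label{prop:poly}
The space $\PP$ has property (i) of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:self} it suffices to show that a local order-automorphism $T$ of $\PP_+$ is linear. Locality gives $(Tp-Tq)^+\wedge(q-p)^+=0$ for all $p,q\in\PP_+$, so $(Tp-Tq)(p-q)\geq0$ on $[0,1]$. Hence $Tp$ and $Tq$ agree at each point of $(0,1)$ where $p-q$ changes sign. Put $G(t,y)=T(y\one)(t)$ for $y>0$. This is a polynomial in $t$, and
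\begin{equation}\label{eq:G}
(Tp)(t)=G(t,p(t))\quad\text{whenever }p\in\PP_+,\ 0<t<1\text{ and }p'(t)\neq0.
\end{equation}
For $y\in(1,2)$ and $\lambda\in(0,1)$ let $\ell_\lambda(t)=\lambda+2t$ and
\[
H(y,\lambda)=G\Big(\frac{y-\lambda}{2},y\Big)=(T\ell_\lambda)\Big(\frac{y-\lambda}{2}\Big).
\]
Then $H$ is a polynomial in each variable separately, and a classical argument shows that it is a polynomial. Namely, for some $d$ there are infinitely many $\lambda$ with $\deg H(\cdot,\lambda)\leq d$. For these $\lambda$ the Lagrange formula $H(y,\lambda)=\sum_{j=0}^dH(y_j,\lambda)E_j(y)$ holds, with fixed nodes $y_j\in(1,2)$ and fixed polynomials $E_j$. Both sides are polynomials in $\lambda$, so the formula holds for all $\lambda$.

Thus there is a polynomial $\Pi(t,y)$ with $G(\cdot,y)=\Pi(\cdot,y)$ for $1<y<2$. Now let $y>0$ be arbitrary, $c>\max\{y,2\}$, and $p_k(t)=ct^k$ for $k\geq1$. By \eqref{eq:G} the polynomials $Tp_k$ and $\Pi(\cdot,p_k)$ agree on an interval, so they are equal. Using \eqref{eq:G} once more, we find that $G(\cdot,y)$ and $\Pi(\cdot,y)$ agree at all the points $(y/c)^{1/k}$, so they too are equal. It follows from \eqref{eq:G} that $Tp=\Pi(\cdot,p)$ for every non-zero $p\in\PP_+$.

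In the same way $T^{-1}$ is given by a polynomial $\Pi'$, and $\Pi'(t,\Pi(t,y))=y$. Comparing degrees in $y$ gives $\Pi(t,y)=\alpha(t)+\beta(t)y$. Finally $\alpha=\inf_{y>0}T(y\one)=0$ by Proposition \ref{prop:extend}, so $T$ is linear.
\end{proof}

It remains to show that $\PP$ and $\An$ cannot be told apart by a first-order sentence. The language consists of $0$, $+$, $\leq$ and multiplication by each real scalar, and the quantifiers range over vectors. For $x,y\in\An$ write $x\asymp y$ if $y=\theta x$ for some $\theta\in\An$ that is strictly positive on $[0,1]$. This is an equivalence relation, and it respects the conditions $x\geq0$ and $x=0$.

\begin{lemma}\label{lem:forth}
Suppose that $a_1,\ldots,a_m,b_1,\ldots,b_m\in\An$ satisfy $a_i-a_j\asymp b_i-b_j$ for all $i,j$, and let $x\in\An\setminus\{a_1,\ldots,a_m\}$. Then there is a $y\in\PP$ such that $x-a_i\asymp y-b_i$ for all $i$.
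\end{lemma}
\begin{proof}
Fix $t_0\in[0,1]$. Among the functions $x-a_i$ that vanish to the highest order at $t_0$, let $x-a_j$ be one whose leading Taylor coefficient has least modulus. Then each $q_i=(x-a_j)/(x-a_i)$ is analytic at $t_0$, and $|q_i(t_0)|\leq1$. Write $b_j-b_i=\theta_i(a_j-a_i)$ with $\theta_i$ strictly positive. The function $y_0=b_j+c(x-a_j)$ satisfies
\[
y_0-b_i=\big(cq_i+\theta_i(1-q_i)\big)(x-a_i).
\]
For small $c>0$ the first factor is positive at $t_0$, and hence near $t_0$, for all $i$. Gluing these local solutions with a smooth partition of unity, we obtain a smooth function $y_1$ on $[0,1]$ with $y_1-b_i=\theta_i'(x-a_i)$, where each $\theta_i'$ is smooth and strictly positive.

Let $Q$ be a polynomial whose zeros in $[0,1]$, counted with multiplicity, are those of $\prod_i(x-a_i)$. By Hermite interpolation $y_1=P+Q\phi$, with $P\in\PP$ and $\phi$ continuous. For $p\in\PP$ the polynomial $y=P+Qp$ satisfies
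\[
\frac{y-b_i}{x-a_i}=\theta_i'+(p-\phi)\frac{Q}{x-a_i}.
\]
The right side is continuous, and it is strictly positive if $p$ is uniformly close to $\phi$. Being a bounded quotient of analytic functions, it is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
The statements about (i)--(iii) follow from Proposition \ref{prop:poly} and the map $x\mapsto x+x^3$. For the last statement we use a back-and-forth argument. We claim that for each formula $\Phi$ with $n$ free variables there is a finite set $\Lambda$ of linear forms in $n$ variables with the following property. If $X_1,X_2\in\{\PP,\An\}$, and $\mathbf{x}\in X_1^n$ and $\mathbf{y}\in X_2^n$ satisfy $\ell(\mathbf{x})\asymp\ell(\mathbf{y})$ for all $\ell\in\Lambda$, then $\Phi(\mathbf{x})$ holds in $X_1$ if and only if $\Phi(\mathbf{y})$ holds in $X_2$. The case $n=0$ is the assertion of the theorem.

The claim is clear for atomic formulas, and it is preserved by negation and conjunction. Suppose that it holds for $\Psi(\mathbf{v},v)$, and let $\Phi(\mathbf{v})$ be the formula $\exists v\,\Psi(\mathbf{v},v)$. After scaling, the forms for $\Psi$ that involve $v$ are $v-\ell_i(\mathbf{v})$, for $i=1,\ldots,m$. Let $\Lambda$ consist of the remaining forms for $\Psi$ and the differences $\ell_i-\ell_j$.

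Let $\mathbf{x}$ and $\mathbf{y}$ be as in the claim, put $a_i=\ell_i(\mathbf{x})$ and $b_i=\ell_i(\mathbf{y})$, and suppose that $\Psi(\mathbf{x},x)$ holds for some $x\in X_1$. If $x=a_j$ for some $j$, take $y=b_j$. Otherwise take $y\in\PP$ from Lemma \ref{lem:forth}, or $y=0$ if $m=0$. In all cases $y\in X_2$ and $x-a_i\asymp y-b_i$ for all $i$, so $\Psi(\mathbf{y},y)$ holds in $X_2$. The converse follows by symmetry, which completes the induction.
\end{proof}

\end{document}
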